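\documentclass{amsart}

\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Forb}{Forb}
\DeclareMathOperator{\Th}{Th}

\title{Singular compactness and the strong order property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\mu>|T|$ be singular with $2^{\mu}=\mu^{+}$. We prove that if every $\mu$-saturated model of $T$ is $\mu^{+}$-saturated, then $T$ has the strong order property. In particular, every NSOP$_{n}$ theory has exact saturation at $\mu$. We also show that the conclusion cannot be improved to the strict order property.
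\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Several dividing lines of classification theory can be recognized by asking which saturated models a theory has. Stability controls the cardinals in which saturated models exist \cite{Sh:c}, and simplicity controls when a model can be made $\kappa$-saturated without growing in size \cite{Sh93}. This paper concerns a basic question of the same kind: can a given degree of saturation be attained without attaining the next one?

A theory $T$ has \emph{exact saturation} at $\mu$ if some model of $T$ is $\mu$-saturated and not $\mu^{+}$-saturated. This always holds for regular $\mu>|T|$ \cite[Theorem 2.4, Fact 2.5]{KSS}. If it fails at a singular $\mu$, we say that $T$ has \emph{singular compactness} at $\mu$. The standard example is the theory of dense linear orders. A cut over a set of size $\mu$ is determined by two monotone sequences, and their lengths can be taken to be regular, hence less than $\mu$. Arithmetic is another example, with pseudofinite sets in the role of intervals. Examples like these led Kaplan, Ramsey, and Shelah to suggest that singular compactness is connected with the presence of an order \cite{KRS}.

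The evidence for this has come one class of theories at a time. Assume $\mu>|T|$ and $2^{\mu}=\mu^{+}$. Extending work of Shelah \cite{Sh900}, Kaplan, Shelah, and Simon proved that an NIP theory has singular compactness at $\mu$ exactly when it is distal \cite[Theorem 4.10]{KSS}. They also proved that simple theories have exact saturation at $\mu$, provided that $\square_{\mu}$ holds and $\cf(\mu)>|T|$ \cite[Theorem 3.3]{KSS}. In \cite{KRS} the second result was extended, under similar hypotheses, to the unshreddable theories with the independence property. The same paper shows that this class omits some NSOP$_{1}$ theories, as well as the standard examples of SOP$_{n}$, NSOP$_{n+1}$ theories for $n\geq 4$. It also gives a sufficient condition for singular compactness, and shows that this particular condition implies SOP$_{n}$ for all $n$. A variant of the problem for pseudo-elementary classes is studied in \cite{MS,KRS2}.

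Here we show that singular compactness produces an order in an arbitrary theory. Our main result, Theorem \ref{main}, says that \emph{if $\mu>|T|$ is singular, $2^{\mu}=\mu^{+}$, and $T$ has singular compactness at $\mu$, then $T$ has the strong order property}. That is, some type-definable relation has an infinite chain and no cycles. Moreover, such a chain can be found inside every infinite type-definable set, in real or imaginary sorts. It follows that, for every $n$, all NSOP$_{n}$ theories have exact saturation at $\mu$. No square principle is used and there is no restriction on the cofinality of $\mu$. If algebraic closure in $T$ is disintegrated, the hypothesis $2^{\mu}=\mu^{+}$ is not needed either.

The proof uses no notion of independence, and does not start from a given indiscernible sequence. In Section 2 we use an omitting types argument to show that, under singular compactness, every nonalgebraic type of size $\mu$ is implied by a smaller nonalgebraic type. In Section 3 we apply this to types satisfying a form of existential closedness. Such a type reflects the implications back into itself, and they can then be stacked to produce an order. Section 4 contains applications, including some to theories which do have an order. It also shows that our necessary condition is not sufficient, so we do not obtain a characterization of singular compactness.

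In Section 5 we show that the order in the main theorem need not be definable. We construct a countable theory which has singular compactness at every singular cardinal, but not the strict order property. In fact, each of its reducts to a finite language is NSOP$_{n}$ for some $n$. So the main theorem reaches the best conclusion available in the chain of implications from the strict order property, through the strong order property, to the properties SOP$_{n}$.

\section{Reducible types}

\subsection{Basic definitions}

Throughout, $T$ is a complete first-order theory with an infinite monster model $\M$. We allow many sorts, at least one of them infinite, so our results apply to $T^{\mathrm{eq}}$ as well. The letter $x$ always denotes a single variable.

A \emph{type} is a consistent set of formulas with parameters from $\M$. It need not be complete. We write $|p|$ for the number of formulas in $p$ and $\dom(p)$ for its set of parameters. A set \emph{omits} $p(x)$ if none of its elements realizes $p$.

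A type $p(x)$ is \emph{nonalgebraic} if it has infinitely many realizations. Equivalently, $\models\exists^{\geq n}x\bigwedge p_{0}$ for all $n<\omega$ and all finite $p_{0}\subseteq p$. We will often use two consequences of this. The union of a chain of nonalgebraic types is nonalgebraic. And for a fixed formula $\theta(x,z)$, the condition on $e$ that $p\cup\{\theta(x,e)\}$ is nonalgebraic is expressed by a set of formulas.

We say that algebraic closure is \emph{disintegrated} if $\acl(X)=\bigcup_{b\in X}\acl(b)$ for every nonempty $X\subseteq\M$.

\begin{defn}
Let $\mu$ be a cardinal. A nonalgebraic type $p(x)$ is \emph{$\mu$-reducible} if there is a nonalgebraic type $r(x)$ with $|r|<\mu$ and $r\vdash p$. The parameters of $r$ may come from anywhere in $\M$.
\end{defn}

Every type is implied by a formula $x=c$, which is why we ask that $r$ be nonalgebraic. Note that if $p$ is not $\mu$-reducible, then neither is any nonalgebraic extension of $p$.

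\subsection{Omitting a type}

The next lemma adapts the proof of the classical omitting types theorem (see \cite[Section 2.2]{CK}). That proof meets $\mu$ requirements one at a time, and every stage before the last involves fewer than $\mu$ formulas, whether or not $\mu$ is regular.

\begin{lem}\label{step}
Suppose $\mu>|T|$ and $p(x)$ is a nonalgebraic type which is not $\mu$-reducible. Let $B\supseteq\dom(p)$ be an algebraically closed set omitting $p$, and let $B'\subseteq B$ have size at most $\mu$. Then every type $s(y)$ over $B$ in one variable with $|s|<\mu$ has a realization $c$ such that $\acl(B'c)$ omits $p$.
\end{lem}

\begin{proof}
Let $\langle\delta_{i}(x,y):i<\mu\rangle$ list the formulas over $B'$ for which there is a finite bound on $|\delta_{i}(\M,c)|$ as $c$ varies. For any $c$, each element of $\acl(B'c)$ in the sort of $x$ satisfies some $\delta_{i}(x,c)$.

We construct an increasing continuous sequence $\langle s_{i}(y):i\leq\mu\rangle$ of types over $B$, with $s_{0}=s$, such that for all $i<\mu$:
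\begin{enumerate}
\item $s_{i+1}$ is obtained by adding one formula to $s_{i}$.
\item If $c\models s_{i+1}$, then $\delta_{i}(\M,c)$ omits $p$.
\end{enumerate}
Any realization of $s_{\mu}$ is then as required.

Suppose $s_{i}$ is given. Let $n\geq 0$ be maximal such that, for some finite $p_{0}\subseteq p$, the set
$$
s_{i}(y)\cup\left\{\exists^{\geq n}x\left(\delta_{i}(x,y)\wedge\neg\bigwedge p_{0}(x)\right)\right\}
$$
is consistent. The maximum exists by the choice of $\delta_{i}$. Fix such a $p_{0}$ and let $s_{i+1}$ be this set. By (1), we have $|s_{i+1}|<\mu$.

Suppose (2) fails. Let $r(x)$ consist of the formulas
$$
\exists y\left(\sigma(y)\wedge\delta_{i}(x,y)\wedge\bigwedge p_{0}(x)\right),
$$
where $\sigma$ is a finite conjunction of formulas from $s_{i+1}$. The failure of (2) shows that $r$ is consistent. It is a type over $B$, and $|r|<\mu$.

We claim that $r\vdash p$. Let $b\models r$. Then $b\models p_{0}$ and, by compactness, there is $c\models s_{i+1}$ with $\models\delta_{i}(b,c)$. The set $\delta_{i}(\M,c)$ has at least $n$ elements not realizing $p_{0}$, and $b$ is not among them. If $b$ failed some $\psi\in p$, then $\delta_{i}(\M,c)$ would have at least $n+1$ elements not realizing $p_{0}\cup\{\psi\}$. This contradicts the maximality of $n$, and proves the claim.

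Since $p$ is not $\mu$-reducible, $r$ must be algebraic. Its realizations therefore lie in $\acl(B)=B$. But they realize $p$, and $B$ omits $p$. This contradiction proves (2).
\end{proof}

\begin{prop}\label{criterion}
Suppose $\mu>|T|$, and either $2^{\mu}=\mu^{+}$ or algebraic closure is disintegrated. If there is a nonalgebraic type $p(x)$ with $|p|\leq\mu$ which is not $\mu$-reducible, then $T$ has exact saturation at $\mu$.
\end{prop}

\begin{proof}
Let $B_{0}=\acl(\dom(p))$, a set of size at most $\mu$. After adding to $p$ the formulas $x\neq b$ for $b\in B_{0}$, we may assume that $B_{0}$ omits $p$. Call a type \emph{small} if it is in one variable and has size less than $\mu$. We will build an increasing continuous chain $\langle B_{\alpha}:\alpha<\mu^{+}\rangle$ of algebraically closed sets omitting $p$, such that every small type over any $B_{\alpha}$ is realized in the union $M$ of the chain. Limit stages cause no difficulty, since the union of a chain of algebraically closed sets omitting $p$ is again such a set.

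\textbf{Case 1}: $2^{\mu}=\mu^{+}$. We keep $|B_{\alpha}|\leq\mu$. There are at most $2^{\mu}=\mu^{+}$ small types over each $B_{\alpha}$. So, by the usual bookkeeping, it suffices to be able to realize a single given small type over $B_{\alpha}$ in $B_{\alpha+1}$. Apply Lemma \ref{step} with $B'=B=B_{\alpha}$, and put $B_{\alpha+1}=\acl(B_{\alpha}c)$.

\textbf{Case 2}: algebraic closure is disintegrated. Let $B\supseteq B_{0}$ be any algebraically closed set omitting $p$, and let $s$ be a small type over $B$. By Lemma \ref{step} with $B'=\emptyset$, there is $c\models s$ such that $\acl(c)$ omits $p$. Then $\acl(Bc)=B\cup\acl(c)$ omits $p$ as well. As there is no restriction on $|B|$, we can iterate this step and obtain $B_{\alpha+1}$ realizing all small types over $B_{\alpha}$.

In both cases, every small type over $M$ is over some $B_{\alpha}$, and so is realized in $M$. Hence $M\prec\M$ by the Tarski--Vaught test, and $M$ is $\mu$-saturated because $|T|<\mu$. Since $M$ contains $\dom(p)$ and omits $p$, it is not $\mu^{+}$-saturated.
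\end{proof}

\section{Towers and exact saturation}

\subsection{Towers}

Let $R$ be a binary relation on tuples. A \emph{chain} for $R$ is a sequence $\langle c_{t}:t<\omega\rangle$ with $R(c_{s},c_{t})$ for all $s<t$. For $n\geq 1$, an \emph{$n$-cycle} for $R$ is a sequence $c_{0},\ldots,c_{n-1}$ with $R(c_{t},c_{t+1})$ for all $t<n$, where $c_{n}=c_{0}$. We recall the following properties from \cite[Section 2]{Sh500}.

\begin{defn}
\begin{enumerate}
\item $T$ has the \emph{strict order property} if some formula defines a strict partial order which has a chain.
\item $T$ has the \emph{strong order property} if there is a type $R(u,v)$ over $\emptyset$, where $u$ and $v$ are countable tuples of variables, which has a chain and has no $n$-cycle for any $n$.
\item For $n\geq 3$, $T$ has SOP$_{n}$ if some formula has a chain and no $n$-cycle. Otherwise $T$ is NSOP$_{n}$.
\end{enumerate}
\end{defn}

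Clause (2) is equivalent, by compactness, to \cite[Definition 2.2]{Sh500}. The strict order property implies the strong order property, and by compactness the latter implies SOP$_{n}$ for every $n$. We will obtain the strong order property from the following configuration.

\begin{defn}\label{towerdef}
Let $\pi(x)$ be a type. A \emph{tower} in $\pi$ consists of formulas $\varphi_{k}(x,y_{k})$ without parameters and finite tuples $e^{k}_{t}$, for $k,t<\omega$, such that:
\begin{enumerate}
\item $\varphi_{0}$ is the formula $x\neq y_{0}$, and $e^{0}_{t}\models\pi$ for all $t$.
\item $\models\varphi_{k}(e^{0}_{t},e^{k}_{s})$ for all $k$ and all $s<t$.
\item $\varphi_{k+1}(x,e^{k+1}_{t})\vdash\varphi_{k}(x,e^{k}_{s})$ for all $k$ and all $s<t$.
\end{enumerate}
\end{defn}

The proof of the next lemma is the argument used for SOP$_{n}$ in \cite[Proposition 5.4]{KRS}, carried out for all $n$ at once.

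\begin{lem}\label{tower gives order}
If some type has a tower in it, then $T$ has the strong order property.
\end{lem}

\begin{proof}
Let $u=(u^{k})_{k<\omega}$ and $v=(v^{k})_{k<\omega}$, where $u^{k}$ and $v^{k}$ are copies of $y_{k}$. Let $R(u,v)$ consist of the formulas
$$
\varphi_{k}(v^{0},u^{k})\qquad\text{and}\qquad\forall x\left(\varphi_{k+1}(x,v^{k+1})\to\varphi_{k}(x,u^{k})\right)
$$
for all $k<\omega$. The tuples $(e^{k}_{t})_{k<\omega}$, for $t<\omega$, form a chain for $R$.

Suppose $c_{0},\ldots,c_{n-1}$ is a cycle, where $c_{t}=(c_{t}^{k})_{k<\omega}$, and put $a=c_{0}^{0}$. From $R(c_{n-1},c_{0})$ we get $\models\varphi_{n-1}(a,c_{n-1}^{n-1})$. If $k<n-1$ and $\models\varphi_{k+1}(a,c_{k+1}^{k+1})$, then $R(c_{k},c_{k+1})$ gives $\models\varphi_{k}(a,c_{k}^{k})$. By downward induction, $\models\varphi_{0}(a,c_{0}^{0})$. This says that $a\neq a$.
\end{proof}

\subsection{Closed types}

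Reducibility provides a formula implying many formulas of a given type. To build a tower we must repeat this, so the new formula should belong to the type that we started with. The following notions make that possible. In this subsection, $\theta(x,z)$ always denotes a formula without parameters.

\begin{defn}
Let $p(x)$ be a nonalgebraic type.
\begin{enumerate}
\item A set $Y\subseteq p$ is \emph{$\theta$-bounded in $p$} if each finite subset of $Y$ is implied by some instance $\theta(x,e)$ which belongs to $p$. It is \emph{bounded in $p$} if it is $\theta$-bounded in $p$ for some $\theta$.
\item We say $p$ is \emph{closed} if the following holds for every $\theta$ and every finite $Z\subseteq p$. If there is $e\in\M$ such that $\theta(x,e)\vdash Z$ and $p\cup\{\theta(x,e)\}$ is nonalgebraic, then some instance of $\theta$ belonging to $p$ implies $Z$.
\end{enumerate}
\end{defn}

\begin{rem}
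Boundedness is modelled on the strong honest definitions of Chernikov and Simon \cite{CS} and on Simon's compressible types \cite{Simon}. In those notions one requires, for each formula $\varphi$, that the set of all instances of $\varphi$ in the type be bounded. Closedness is a version of Robinson's existential closedness.
\end{rem}

\begin{lem}\label{closed}
Let $p(x)$ be a nonalgebraic type.
\begin{enumerate}
\item $p$ extends to a closed type. The union of a nonempty chain of closed types is closed.
\item If $p$ is closed and $Y\subseteq p$, then there is a closed type $q$ with $Y\subseteq q\subseteq p$ and $|q|\leq|Y|+|T|$.
\item If $Y\subseteq q\subseteq p$, $q$ is closed, and $Y$ is $\theta$-bounded in $p$, then $Y$ is $\theta$-bounded in $q$.
\item There is a nonalgebraic type $p^{+}\supseteq p$ such that, for every $\theta$ and every $Y\subseteq p$ which is $\theta$-bounded in $p$, a single instance of $\theta$ belonging to $p^{+}$ implies all of $Y$.
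\end{enumerate}
\end{lem}

\begin{proof}
(1) Run through the pairs $(\theta,Z)$ with $Z\subseteq p$ finite. At each step add an instance of $\theta$ implying $Z$, if this can be done while keeping the type nonalgebraic. Repeat the whole process $\omega$ times and let $p'$ be the union. Suppose $Z\subseteq p'$ is finite, $\theta(x,e)\vdash Z$, and $p'\cup\{\theta(x,e)\}$ is nonalgebraic. Then $\theta(x,e)$ was available when $(\theta,Z)$ was considered, so a suitable instance was added. Thus $p'$ is closed. For the second statement, note that a finite subset of the union lies in a member of the chain, and apply the closedness of that member.

(2) To each $\theta$ and finite $Z\subseteq p$ we attach a finite set $W(\theta,Z)\subseteq p$. If some instance of $\theta$ in $p$ implies $Z$, let $W(\theta,Z)$ consist of one such instance. If not, then since $p$ is closed, there is no $e$ such that $\theta(x,e)\vdash Z$ and $p\cup\{\theta(x,e)\}$ is nonalgebraic. These conditions on $e$ are expressed by a set of formulas. By compactness, there is a finite $W(\theta,Z)\subseteq p$ such that there is no $e$ for which $\theta(x,e)\vdash Z$ and $W(\theta,Z)\cup\{\theta(x,e)\}$ is nonalgebraic.

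Let $q$ be the least set containing $Y$ such that $W(\theta,Z)\subseteq q$ for all $\theta$ and all finite $Z\subseteq q$. Then $q$ is closed and has the required size.

(3) Let $Z\subseteq Y$ be finite, and let $\theta(x,e)\in p$ imply $Z$. Then $q\cup\{\theta(x,e)\}$ is contained in $p$, so it is nonalgebraic. Now use the closedness of $q$.

(4) Run through all pairs $(\theta,Y)$ such that $Y$ is $\theta$-bounded in $p$, adding one formula for each. Suppose we have reached a nonalgebraic type $p'\supseteq p$. We need $e$ such that $\theta(x,e)\vdash Y$ and $p'\cup\{\theta(x,e)\}$ is nonalgebraic. These conditions are expressed by a set of formulas. As $Y$ is $\theta$-bounded in $p$, any finitely many of them are satisfied by some $e$ with $\theta(x,e)\in p$. So $e$ exists by compactness.
\end{proof}

\begin{lem}\label{covering}
Suppose $\mu>|T|$ and every nonalgebraic type in $x$ of size at most $\mu$ is $\mu$-reducible. Let $p(x)$ be a closed type, of any size. Then there is an infinite cardinal $\chi<\mu$ such that every subset of $p$ of size at most $\mu$ is a union of at most $\chi$ sets which are bounded in $p$.
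\end{lem}

\begin{proof}
We first show that each $Y\subseteq p$ with $|Y|\leq\mu$ is a union of fewer than $\mu$ bounded sets. By Lemma \ref{closed}(2), there is a closed $q$ with $Y\subseteq q\subseteq p$ and $|q|\leq\mu$. Let $r$ be a nonalgebraic type with $|r|<\mu$ and $r\vdash q$. We may assume $r$ is closed under conjunction. For $\theta(x,e)\in r$, put
$$
Y_{\theta(x,e)}=\{\psi\in Y:\theta(x,e)\vdash\psi\}.
$$
These sets cover $Y$, by compactness. The type $q\cup\{\theta(x,e)\}$ is implied by $r$, so it is nonalgebraic. Since $q$ is closed, $Y_{\theta(x,e)}$ is $\theta$-bounded in $q$, and hence in $p$.

Now suppose that for each infinite $\chi<\mu$ there is $Y_{\chi}\subseteq p$, of size at most $\mu$, which is not a union of at most $\chi$ bounded sets. The union of all the $Y_{\chi}$ has size at most $\mu$. So it is a union of at most $\chi_{0}$ bounded sets, for some infinite $\chi_{0}<\mu$. Subsets of bounded sets are bounded, so the same is true of $Y_{\chi_{0}}$, a contradiction.
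\end{proof}

\begin{prop}\label{reducible gives tower}
Suppose $\mu>|T|$ is singular and every nonalgebraic type in $x$ of size at most $\mu$ is $\mu$-reducible. Then there is a tower in every nonalgebraic type $\pi(x)$.
\end{prop}

\begin{proof}
Using Lemma \ref{closed}(1) and (4), choose an increasing continuous sequence of closed types $\langle p_{\alpha}:\alpha\leq\mu\rangle$ and elements $\langle a_{\alpha}:\alpha<\mu\rangle$ such that:
\begin{enumerate}
\item[(a)] $\pi\subseteq p_{0}$, and $a_{\alpha}\models p_{\alpha}$.
\item[(b)] $p_{\alpha+1}\supseteq p_{\alpha}^{+}\cup\{x\neq a_{\alpha}\}$.
\end{enumerate}
We place no bound on the sizes of these types. Let $\chi$ be given by Lemma \ref{covering} for $p_{\mu}$, and let $\nu=\chi^{+}$. Then $\nu$ is regular and $\nu<\mu$.

By induction on $k<\omega$, we choose a formula $\varphi_{k}(x,y_{k})$, a set $S_{k}\subseteq\nu$ of size $\nu$, and tuples $\langle e^{k}_{\alpha}:\alpha\in S_{k}\rangle$, such that $S_{k+1}\subseteq S_{k}$ and:
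\begin{enumerate}
\item[(c)] $\varphi_{k}(x,e^{k}_{\alpha})\in p_{\alpha+1}$ for all $\alpha\in S_{k}$.
\item[(d)] $\varphi_{k+1}(x,e^{k+1}_{\beta})\vdash\varphi_{k}(x,e^{k}_{\alpha})$ for all $\alpha<\beta$ in $S_{k+1}$.
\end{enumerate}
To begin, let $\varphi_{0}$ be $x\neq y_{0}$, let $S_{0}=\nu$, and let $e^{0}_{\alpha}=a_{\alpha}$.

Suppose stage $k$ is complete. The set $\{\varphi_{k}(x,e^{k}_{\alpha}):\alpha\in S_{k}\}$ is a union of at most $\chi$ sets bounded in $p_{\mu}$. Since $|S_{k}|=\chi^{+}$, there are a formula $\varphi_{k+1}$ and a set $S_{k+1}\subseteq S_{k}$ of size $\nu$ such that $\{\varphi_{k}(x,e^{k}_{\alpha}):\alpha\in S_{k+1}\}$ is $\varphi_{k+1}$-bounded in $p_{\mu}$. For $\beta\in S_{k+1}$, put
$$
Y_{\beta}=\{\varphi_{k}(x,e^{k}_{\alpha}):\alpha\in S_{k+1},\ \alpha<\beta\}.
$$
By (c), $Y_{\beta}\subseteq p_{\beta}$. By Lemma \ref{closed}(3), $Y_{\beta}$ is $\varphi_{k+1}$-bounded in $p_{\beta}$. So, by (b), there is an instance $\varphi_{k+1}(x,e^{k+1}_{\beta})\in p_{\beta+1}$ which implies $Y_{\beta}$. This completes the induction.

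If $\alpha<\beta$ are in $S_{k}$, then $e^{0}_{\beta}=a_{\beta}$ realizes $p_{\alpha+1}$, and so $\models\varphi_{k}(e^{0}_{\beta},e^{k}_{\alpha})$ by (c). Therefore, for each $n$, the tuples indexed by the first $\omega$ elements of $S_{n}$ satisfy all the conditions of Definition \ref{towerdef} which involve only $\varphi_{0},\ldots,\varphi_{n}$. The formulas $\varphi_{k}$ do not depend on $n$, so compactness gives a tower in $\pi$.
\end{proof}

\subsection{Exact saturation}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $\mu>|T|$ be singular. Assume that $2^{\mu}=\mu^{+}$, or that algebraic closure in $T$ is disintegrated. If every $\mu$-saturated model of $T$ is $\mu^{+}$-saturated, then there is a tower in every nonalgebraic type $\pi(x)$. In particular, $T$ has the strong order property.

If $2^{\mu}=\mu^{+}$, then the variable $x$ may also be taken in any sort of $T^{\mathrm{eq}}$.
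\end{thm}

\begin{proof}
By Proposition \ref{criterion}, every nonalgebraic type in $x$ of size at most $\mu$ is $\mu$-reducible. Proposition \ref{reducible gives tower} gives the towers, and Lemma \ref{tower gives order} gives the strong order property. For the last statement, apply this to $T^{\mathrm{eq}}$. We have $|T^{\mathrm{eq}}|=|T|$, and a model $M$ is $\kappa$-saturated if and only if $M^{\mathrm{eq}}$ is, for any infinite $\kappa$.
\end{proof}

\begin{cor}\label{NSOPn}
Suppose $T$ does not have the strong order property; for instance, suppose $T$ is NSOP$_{n}$ for some $n\geq 3$.
\begin{enumerate}
\item $T$ has exact saturation at every singular $\mu>|T|$ with $2^{\mu}=\mu^{+}$.
\item If GCH holds, or if algebraic closure in $T$ is disintegrated, then $T$ has exact saturation at every cardinal greater than $|T|$.
\end{enumerate}
\end{cor}

\begin{proof}
For singular cardinals, this is Theorem \ref{main}. For regular cardinals, it is \cite[Theorem 2.4, Fact 2.5]{KSS}.
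\end{proof}

The hypothesis $2^{\mu}=\mu^{+}$ was used only to keep the sets in Case 1 of Proposition \ref{criterion} of size $\mu$.

\begin{quest}
Does Theorem \ref{main} hold in ZFC, with no assumption on algebraic closure?
\end{quest}

Kaplan, Shelah, and Simon expected that, under suitable set-theoretic hypotheses, exact saturation at a singular cardinal should not depend on the cardinal \cite[Section 1]{KSS}. Corollary \ref{NSOPn} confirms this for theories without the strong order property. We do not settle the general case.

\begin{quest}
Assume GCH. If $T$ has singular compactness at one singular cardinal greater than $|T|$, does it have singular compactness at all of them?
\end{quest}

\section{Examples}

\subsection{Theories without the strong order property}

Corollary \ref{NSOPn} applies to the theories in the SOP$_{n}$ hierarchy which were shown in \cite[Section 4]{KRS} to lie outside the unshreddable class.

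\begin{exmp}
Let $T_{n}$ be the generic theory of directed graphs with no directed cycle of length at most $n$. It is NSOP$_{n+1}$ \cite[Claim 2.8]{Sh500}. Its algebraic closure is trivial, since duplicating a vertex creates no short cycle. So $T_{n}$ has exact saturation at every uncountable cardinal, in ZFC.
\end{exmp}

\begin{exmp}
Every NSOP$_{1}$ theory is NSOP$_{3}$ \cite{DS}. So Corollary \ref{NSOPn}(1) applies to the theories of selector functions in \cite[Subsection 4.2]{KRS}. It also applies to $\omega$-free PAC fields, which are NSOP$_{1}$ \cite{CR}.
\end{exmp}

\subsection{Theories with an order}

Theorem \ref{main} finds a tower in every infinite definable set, so one tame definable set is enough for exact saturation. Recall that an infinite $\emptyset$-definable set $D$ is \emph{stably embedded} if every definable subset of every $D^{n}$ is definable with parameters from $D$. By compactness, the defining formula can then be chosen uniformly in any definable family.

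\begin{cor}
Suppose $D$ is an infinite, stably embedded, $\emptyset$-definable set in $T^{\mathrm{eq}}$, and the structure induced on $D$ does not have the strong order property. Then $T$ has exact saturation at every singular $\mu>|T|$ with $2^{\mu}=\mu^{+}$.
\end{cor}

\begin{proof}
Otherwise there is a tower in the type $x\in D$. For each $k\geq 1$, choose a formula $\psi_{k}$ and tuples $d^{k}_{t}$ from $D$ with $\psi_{k}(D,d^{k}_{t})=\varphi_{k}(D,e^{k}_{t})$ for all $t$. Together with the elements $e^{0}_{t}$, these form a tower in the induced structure. This contradicts Lemma \ref{tower gives order}.
\end{proof}

For instance, in a henselian valued field of equicharacteristic zero the residue field is stably embedded, and carries only its field structure \cite{vdD}. The corollary therefore applies whenever the residue field does not have the strong order property.

The next example shows that the converse of Theorem \ref{main} is false. It also shows that Proposition \ref{criterion} can be applied directly when towers are present.

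\begin{exmp}
Let $T$ be the theory of the ordered random graph, with edge relation $E$. There is a tower in every nonalgebraic type $\pi(x)$. To see this, take an increasing sequence $\langle a_{t}:t<\omega\rangle$ of realizations of $\pi$, put $e^{k}_{t}=a_{t}$, and let $\varphi_{k}$ be $x>y_{k}$ for $k\geq 1$.

Now let $\mu$ be uncountable, let $|A|=\mu$, and let $p=\{E(x,a):a\in A\}$. If $r$ is a nonalgebraic type with $|r|<\mu$, choose $a\in A\setminus\dom(r)$. By quantifier elimination, $r\cup\{\neg E(x,a)\}$ is consistent. So $p$ is not $\mu$-reducible. As algebraic closure is trivial, $T$ has exact saturation at $\mu$.
\end{exmp}

\section{Singular compactness without the strict order property}

In \cite[Example 5.5]{KRS}, new relations are added to a binary relation so that every type of size $\mu$ made of its instances is realized in every $\mu$-saturated model, for $\mu$ singular. The resulting theory is NSOP$_{4}$. Here we repeat a step of this kind until all formulas have been treated. We need a class of structures which is preserved by the step and excludes the strict order property. We use structures defined by finitely many forbidden homomorphisms.

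\subsection{Forbidden homomorphisms}

Let $L$ be a finite relational language. A \emph{fact} of an $L$-structure is a true statement $Q(\overline{a})$ with $Q\in L$. A \emph{homomorphism} is a map which preserves facts. A structure is \emph{connected} if it is not the disjoint union of two nonempty structures. For a set $\F$ of finite $L$-structures, $\Forb(\F)$ is the class of countable, possibly finite, $L$-structures which receive no homomorphism from a member of $\F$. A formula is \emph{primitive positive} (pp) if it is an existentially quantified conjunction of atomic formulas.

\begin{fact}\label{core}
Let $\F$ be a finite set of finite connected $L$-structures with $\Forb(\F)\neq\emptyset$. There is $M_{\F}\in\Forb(\F)$, finite or $\omega$-categorical, such that:
\begin{enumerate}
\item Every member of $\Forb(\F)$ has a homomorphism to $M_{\F}$.
\item Every endomorphism of $M_{\F}$ is elementary.
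\end{enumerate}
\end{fact}

This combines two theorems. First, $\Forb(\F)$ has an $\omega$-categorical member into which all its members embed. This is due to Cherlin, Shelah, and Shi for graphs \cite{CSS}; for relational structures see \cite[Theorem 3.1]{HN}. Second, every $\omega$-categorical structure is homomorphically equivalent to a finite or $\omega$-categorical model-complete core, that is, a structure satisfying (2) \cite[Theorem 16]{Bod}.

\begin{rem}\label{pp}
It is well known that every complete type over $\emptyset$ of $\Th(M_{\F})$ is then isolated by a pp formula. Indeed, suppose $\overline{b}$ satisfies all pp formulas true of $\overline{a}$. By saturation, some endomorphism sends $\overline{a}$ to $\overline{b}$, so they have the same type by (2). Up to equivalence there are only finitely many formulas in a given tuple of variables, so a single pp formula suffices. If the entries of $\overline{a}$ are distinct, we may take this formula to be equality-free, by substituting away its equations.
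\end{rem}

\begin{defn}
Suppose $L$ contains a binary relation symbol $N$. A finite set $\F$ of finite connected $L$-structures is \emph{admissible} if:
\begin{enumerate}
\item Each member of $\F$ has at least one fact.
\item No member of $\Forb(\F)$ has a fact of the form $N(u,u)$.
\item If $D\in\Forb(\F)$ and $u\neq v$ are in $D$, then adding the fact $N(u,v)$ to $D$ gives a member of $\Forb(\F)$.
\end{enumerate}
\end{defn}

Suppose $\F$ is admissible. By (3), any $D\in\Forb(\F)$ remains in $\Forb(\F)$ when we add $N(u,v)$ for all $u\neq v$. By (2), it follows that $D$ has an \emph{injective} homomorphism to $M_{\F}$. By (1), a countably infinite structure with no facts lies in $\Forb(\F)$, so $M_{\F}$ is infinite. Note also that every element of a member of $\F$ occurs in one of its facts.

\begin{lem}\label{cycles}
If $\F$ is admissible, then $\Th(M_{\F})$ is NSOP$_{m}$ for all sufficiently large $m$.
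\end{lem}

\begin{proof}
Let $M=M_{\F}$. Suppose each member of $\F$ has at most $k$ facts, and let $m>k+1$. Let $\rho$ be a formula which has a chain. By Ramsey's theorem and $\omega$-categoricity, $\rho$ has an indiscernible chain $\langle c_{t}:t<\omega\rangle$ in $M$. Let $\overline{d}$ list, without repetitions, the entries of $c_{t}$ which do not depend on $t$. Let $\overline{b}_{t}$ list the remaining entries in the same way. By indiscernibility, the entries of $\overline{d}\,\overline{b}_{0}\overline{b}_{1}$ are distinct. Let $\psi(\overline{w},\overline{u},\overline{v})$ be an equality-free pp formula isolating the type of this tuple.

Define a structure $Z$ as follows. Start with disjoint tuples of distinct elements $\overline{w}$ and $\overline{u}_{t}$, for $t\in\mathbb{Z}/m\mathbb{Z}$. For each $t$, add new witnesses for the quantifiers of $\psi(\overline{w},\overline{u}_{t},\overline{u}_{t+1})$, together with the facts which this formula asserts. Call this set of facts the $t$th \emph{block}.

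If one block and its witnesses are deleted, the remaining $m-1$ blocks form a path. The resulting structure has a homomorphism to $M$, sending $\overline{w}$ to $\overline{d}$ and the successive tuples $\overline{u}_{t}$ to $\overline{b}_{0},\ldots,\overline{b}_{m-1}$. A homomorphism from a member of $\F$ to $Z$ needs at most $k$ blocks, so it would give a homomorphism from that member to $M$. As $M\in\Forb(\F)$, we conclude that $Z\in\Forb(\F)$.

Hence there is a homomorphism $g:Z\to M$. For every $t$, the image of $\overline{w}\,\overline{u}_{t}\overline{u}_{t+1}$ satisfies $\psi$, and so has the same type as $\overline{d}\,\overline{b}_{0}\overline{b}_{1}$. This gives an $m$-cycle for $\rho$.
\end{proof}

The next lemma is the inductive step. Its proof uses the gadget replacement familiar from the study of constraint satisfaction.

\begin{lem}\label{expansion}
Let $\F$ be admissible in $L$, and let $\varphi(x,\overline{y})$ be an equality-free pp $L$-formula. Let $L'$ be $L$ together with new relation symbols $\Theta(x,z)$ and $C(z,\overline{y})$. Then there is an admissible $\F'$ in $L'$ such that $M'=M_{\F'}$ satisfies the following:
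\begin{enumerate}
\item The $L$-reduct of $M'$ is elementarily equivalent to $M=M_{\F}$.
\item $M'\models\forall x\,\forall z\,\forall\overline{y}\,(\Theta(x,z)\wedge C(z,\overline{y})\to\varphi(x,\overline{y}))$.
\item Suppose $X$ is a finite set of elements, $Y$ is a finite set of tuples, and $M'\models\varphi(b,\overline{a})$ for all $b\in X$ and $\overline{a}\in Y$. Then there is $e\in M'$ such that $\Theta(b,e)$ holds for all $b\in X$ and $C(e,\overline{a})$ holds for all $\overline{a}\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
For an $L'$-structure $D$, define an $L$-structure $\Gamma(D)$ as follows. Start with the $L$-reduct of $D$. For each pair of facts $\Theta(b,e)$ and $C(e,\overline{a})$ of $D$, add new witnesses for the quantifiers of $\varphi(b,\overline{a})$, together with the facts which this formula asserts. A homomorphism $D_{0}\to D$ induces a homomorphism $\Gamma(D_{0})\to\Gamma(D)$, and $\Gamma$ commutes with disjoint unions.

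Suppose each member of $\F$ has at most $k$ facts. Let $\F'$ consist of the connected $L'$-structures $D_{0}$ which have between $1$ and $2k$ facts and satisfy $\Gamma(D_{0})\notin\Forb(\F)$. We take one from each isomorphism class, so $\F'$ is finite.

\medskip
\noindent\textbf{Claim}: A countable $L'$-structure $D$ is in $\Forb(\F')$ if and only if $\Gamma(D)\in\Forb(\F)$.

\medskip
\noindent\emph{Proof of claim}: If $D_{0}\in\F'$ maps to $D$, then $\Gamma(D_{0})$ maps to $\Gamma(D)$, so $\Gamma(D)\notin\Forb(\F)$. Conversely, suppose $H\in\F$ maps to $\Gamma(D)$. Each fact of $\Gamma(D)$ comes from at most two facts of $D$. So $H$ maps to $\Gamma(D_{1})$, where $D_{1}$ consists of at most $2k$ facts of $D$ and the elements occurring in them. Since $H$ is connected, it maps to $\Gamma(D_{0})$ for some connected component $D_{0}$ of $D_{1}$. Then $D_{0}$ is isomorphic to a member of $\F'$ and maps to $D$. This proves the claim.

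\medskip
Adding a fact $N(u,v)$ to $D$ has the effect of adding just that fact to $\Gamma(D)$. So the claim shows that $\F'$ is admissible.

By the claim, there is an injective homomorphism $h:\Gamma(M')\to M$. Expand $M$ to an $L'$-structure $M^{+}$ by interpreting $\Theta$ and $C$ as the images under $h$ of their interpretations in $M'$. Then $h$ restricts to an $L'$-homomorphism $M'\to M^{+}$, which we also call $h$.

Suppose $\Theta(b,e)$ and $C(e,\overline{a})$ hold in $M^{+}$. As $h$ is injective, these are the images of facts $\Theta(b',e')$ and $C(e',\overline{a}')$ of $M'$, with the same $e'$. Then $\Gamma(M')\models\varphi(b',\overline{a}')$, and so $M\models\varphi(b,\overline{a})$. It follows that $\Gamma(M^{+})$ has a homomorphism to $M$. By the claim, $M^{+}\in\Forb(\F')$, so there is a homomorphism $j:M^{+}\to M'$.

By Fact \ref{core}(2), $j\circ h$ is elementary on $M'$ and $h\circ j$ is elementary on $M$. Consider the $L$-formulas whose truth is preserved by both $h$ and $j$. They include the atomic formulas, and are closed under conjunction and existential quantification. They are also closed under negation. For if $\psi$ is such a formula and $M\models\psi(h\overline{a})$, then $M'\models\psi(jh\overline{a})$ and so $M'\models\psi(\overline{a})$; the argument for $j$ is the same. Therefore $h$ is $L$-elementary, which proves (1).

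If $\Theta(b,e)$ and $C(e,\overline{a})$ hold in $M'$, we have seen that $M\models\varphi(hb,h\overline{a})$. As $h$ is $L$-elementary, $M'\models\varphi(b,\overline{a})$. This proves (2).

For (3), let $D$ be $M'$ together with a new element $e$ and the facts $\Theta(b,e)$ and $C(e,\overline{a})$, for $b\in X$ and $\overline{a}\in Y$. There is a homomorphism $\Gamma(D)\to\Gamma(M')$. It fixes $\Gamma(M')$, sends $e$ anywhere, and sends the new witnesses for each $\varphi(b,\overline{a})$ to witnesses in $M'$. By the claim, $D\in\Forb(\F')$, so there is a homomorphism $g:D\to M'$. The element $g(e)$ is as required for $g(X)$ and $g(Y)$. The restriction of $g$ to $M'$ is elementary, so there is also such an element for $X$ and $Y$.
\end{proof}

\subsection{The example}

\begin{thm}\label{example}
There is a complete countable one-sorted theory $T_{*}$ with infinite models such that:
\begin{enumerate}
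\item $T_{*}$ has singular compactness at every singular cardinal.
\item Each reduct of $T_{*}$ to a finite language is NSOP$_{m}$ for some $m$. In particular, $T_{*}$ does not have the strict order property.
\end{enumerate}
\end{thm}

\begin{proof}
Let $L_{0}=\{N\}$, and let $\F_{0}$ consist of the one-element structure with the fact $N(u,u)$. This set is admissible. Obtain $L_{n+1}$ and $\F_{n+1}$ from $L_{n}$ and $\F_{n}$ by Lemma \ref{expansion}. Choose the formulas so that every equality-free pp formula $\varphi(x,\overline{y})$ of $\bigcup_{n}L_{n}$, with $\overline{y}$ nonempty, is treated at some stage. Write $\Delta$ for the set of these formulas, and $\Theta_{\varphi}$, $C_{\varphi}$ for the symbols added for $\varphi\in\Delta$.

By Lemma \ref{expansion}(1), the theories $\Th(M_{\F_{n}})$ form an increasing chain. Let $T_{*}$ be their union. Clauses (2) and (3) of Lemma \ref{expansion} are expressed by first-order sentences, so they hold in every model of $T_{*}$, for every $\varphi\in\Delta$. Statement (2) of the theorem follows from Lemma \ref{cycles}.

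For (1), we argue as in \cite[Lemma 5.3]{KRS}. Let $\mu$ be singular of cofinality $\kappa$, and let $M\models T_{*}$ be $\mu$-saturated. Let $A\subseteq M$ have size $\mu$, and let $p(x)$ be a complete type over $A$ which is not realized in $A$. By Remark \ref{pp}, $p$ is implied by those of its formulas which are instances of formulas from $\Delta$.

Write $A$ as an increasing union $\bigcup_{i<\kappa}A_{i}$ with $|A_{i}|<\mu$. For $j<\kappa$, let $b_{j}\in M$ realize $p\upharpoonright A_{j}$. For $\varphi\in\Delta$ and $i<\kappa$, consider
$$
\{\Theta_{\varphi}(b_{j},z):i\leq j<\kappa\}\cup\{C_{\varphi}(z,\overline{a}):\varphi(x,\overline{a})\in p\upharpoonright A_{i}\}.
$$
This set is consistent by Lemma \ref{expansion}(3), and has fewer than $\mu$ parameters. Let $e_{\varphi,i}\in M$ realize it. Every finite subset of
$$
r(x)=\{\Theta_{\varphi}(x,e_{\varphi,i}):\varphi\in\Delta,\ i<\kappa\}
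$$
is realized by $b_{j}$ for all sufficiently large $j$. Since $|r|\leq\kappa<\mu$, the type $r$ is realized in $M$. By Lemma \ref{expansion}(2), $r\vdash p$. So $p$ is realized in $M$, and $M$ is $\mu^{+}$-saturated.
\end{proof}

\end{document}
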